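# Decay law and lifetime of a matter-wave soliton on top of a pedestal-shaped potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that quantum reflection can hold a slow bright soliton on a potential plateau. We prove this for the Gross–Pitaevskii equation with absorption outside the plateau, and we follow the soliton through a number of reflections of order $1/v$, where $v$ is its speed. Each reflection removes the fraction $\gamma(A)v$ of a soliton of amplitude $A$. The coefficient $\gamma$ is determined by the plane-wave reflection amplitude continued to imaginary wave number, and it can exceed the plane-wave value by any factor. The speed changes during the decay, while the product $v^3\gamma(A)$ is an adiabatic invariant. These laws give the trapping time with a relative error of order $v$. In the limit of weak absorption, the sharp step has the smallest loss among all monotone borders of a given depth.

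***Introduction.*** A bright matter-wave soliton moves as a single object, yet it can turn back from a downward step that would accelerate a classical particle. Such quantum reflection was predicted for attractive wells in Ref. [1] and later observed in a rubidium condensate [2]. Simulations of one reflection from a step gave results close to those for plane waves, with small deviations at low speed [3]. Two steps form a plateau, on which linear waves have a long but finite lifetime [4].

Ismailov, Baizakov and Abdullaev [5] asked how long a soliton survives on such a plateau. They observed numerically a shuttle motion with a stepwise loss of norm. They reported that the loss follows the plane-wave formula and that the speed is unaffected.

Existing analytical results concern other situations. Soliton motion has been controlled for weak impurities [6] and weak real potentials [7], and tunneling out of a well has been studied over finite times [8]. Forces due to exponential tails are classical in two-soliton problems [9]. They have been treated rigorously for a slow collision [10] and in the presence of a delta barrier [11]. Recently, reflection of slow solitons from repulsive potentials and graph vertices was proved by an energy argument [12]. That argument is not available on a pedestal, where leaving the plateau lowers the energy and the reflection itself emits matter.

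Our aim is to derive the decay law with error bounds that hold until the soliton has lost any prescribed fraction, less than one, of its atoms. We separate the soliton from the radiation by a Bäcklund transformation, an idea used for the free equation by Mizumachi and Pelinovsky [13] and by Koch and Tataru [14]. Below we describe the model, state the result, evaluate it for particular borders, and give the proof.

***Model.*** In the normalized units of Ref. [5], the Gross–Pitaevskii equation reads

$$
i\psi_t+\tfrac12\psi_{xx}-V(x)\psi+|\psi|^2\psi=0,\qquad V(x)=U(x-h)+U(-x-h). \tag{1}
$$

The plateau has length $2h$. The border profile $U$ is bounded and satisfies

$$
\operatorname{Im}U\le0,\qquad U(+\infty)=U_\infty,\quad \operatorname{Im}U_\infty<0,\qquad |U(x)|\le Ce^{\nu x}\ \ (x<0). \tag{2}
$$

The pedestal of Ref. [5] has $\operatorname{Re}U=-\frac{V_0}{2}[1+\tanh(x/w)]$ and $\nu=2/w$. In that work the emitted waves are absorbed at the ends of the domain. Here $\operatorname{Im}U$ plays this role. It may be weak and may begin at any fixed distance from the border.

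We write $\|\cdot\|$ for the $L^2$ norm and take the initial condition

$$
\psi(x,0)=A_0\operatorname{sech}[A_0(x-x_0)]\,e^{iv_0(x-x_0)}+\psi_1(x),\qquad |x_0|\le h/2, \tag{3}
$$

with $\psi_1\in H^2$ and $\|\psi_1\|\le v_0^3$. By the standard subcritical theory [15], the solution is global, continuous in $H^2$, and continuously differentiable in $L^2$.

The border enters the answer through a linear problem. Put $\mathcal H=-\frac12\partial^2+U$. For $A>0$ the operator $\mathcal H+A^2/2$ is invertible. Indeed, it is Fredholm of index zero, because $-A^2/2$ lies in the connected complement of the rays $[0,\infty)$ and $U_\infty+[0,\infty)$. A null vector would obey $\int\operatorname{Im}U\,|f|^2=0$, so it would vanish for large $x$ and hence everywhere.

For complex $\kappa$ near a given $A<\nu/2$, define

$$
f_\kappa=e^{-\kappa x}-(\mathcal H+\kappa^2/2)^{-1}Ue^{-\kappa x}.
$$

This function solves $\mathcal Hf_\kappa=-\frac12\kappa^2f_\kappa$. The free Green's function gives

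$$
f_\kappa\simeq e^{-\kappa x}+r(\kappa)e^{\kappa x}\quad(x\to-\infty),\qquad \kappa r(\kappa)=-\int Uf_\kappa e^{-\kappa x}dx. \tag{4}
$$

Thus $r$ is the reflection amplitude at the wave number $i\kappa$, and it is holomorphic in $\kappa$. For real $A$ write $r(A)=\rho+i\sigma$. The current balance gives $A\sigma=-\int\operatorname{Im}U\,|f_A|^2>0$. We define the loss coefficient

$$
\gamma(A)=\frac{2\sigma(A)}{A\,|\rho(A)|}. \tag{5}
$$

***Analytical results for the shuttle motion.*** The confinement is described by the following statement. Primes denote derivatives with respect to $A$.

**Theorem.** *Let $0<A_*<A_0$ and $\nu>12A_0$, and suppose $\rho<0$ on $[A_*,A_0]$. Let $v_0>0$ be sufficiently small and*

$$
\frac{16}{A_*}\ln\frac1{v_0}\le h\le\frac1{v_0}.
$$

*There are functions $A,u,X,\varphi$ of time such that $A(t)$ reaches $A_*$ in finite time, and until then the following holds. All constants depend only on $U$, $A_0$ and $A_*$.*

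*(i) The soliton persists and stays away from the borders:*

$$
\big\|\psi-A\operatorname{sech}[A(x-X)]e^{i(ux+\varphi)}\big\|\le Cv_0,\qquad A\,(h-|X|)\ge\ln(1/v_0)-C .
$$

*(ii) It is reflected alternately from the two borders. Let $t_0=0$, and let $t_n$ be the time at which $X=0$ after the $n$-th reflection. Let $A_n$, $v_n$ and $N_n$ be the values of $A$, $|u|$ and $\int_{-h}^h|\psi|^2dx$ at $t_n$. Then $N_n=2A_n+O(v_0^3)$, and*

$$
\frac{N_{n+1}}{N_n}=1-\gamma(A_n)v_n+O(v_0^2),\qquad
\frac{v_{n+1}}{v_n}=1+\frac13A_n\gamma'(A_n)v_n+O(v_0^2). \tag{6}
$$

*(iii) Uniformly in $n$,*

$$
v_n^3\,\gamma(A_n)=v_0^3\,\gamma(A_0)\,[1+O(v_0)]. \tag{7}
$$

*(iv) The amplitude decays according to*

$$
t=\int_{A(t)}^{A_0}\frac{2\ell(a)\,da}{a\,\gamma(a)\,\bar v(a)^2}+O\!\left(\frac h{v_0}\right), \tag{8}
$$

*where*

$$
\bar v(a)=v_0\left[\frac{\gamma(A_0)}{\gamma(a)}\right]^{1/3},\qquad
\ell(a)=h-\frac1a\ln\frac{a\sqrt{|\rho(a)|}}{\bar v(a)}.
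$$

Setting $A(t)=A_*$ in Eq. (8) gives the trapping time. It is of order $h/v_0^2$, with relative error $O(v_0)$. The length $\ell$ is the effective half-length of the plateau.

If $\gamma$ were constant, Eq. (6) would give geometric decay at fixed speed, which is the picture of Ref. [5]. In general the relative change of speed in one reflection is of the same order as the loss. It therefore adds up to a finite change over the lifetime.

***Results for sharp and smooth borders.*** Let $U_0$ be real and nonincreasing from $0$ to $-V_0$. Assume that it obeys the decay bound in (2) and that $U_0+V_0$ is integrable at $+\infty$. The theorem applies to $U=(1+i\lambda)U_0$ with $\lambda>0$ whenever $\rho<0$.

Suppose $A^2<2V_0$ and put $k=\sqrt{2V_0-A^2}$. As $\lambda\to0$, the Volterra equation for $f_A$ shows that $r$ tends to the amplitude defined by the outgoing wave $f\propto e^{ikx}$. The formulas in this section refer to that limit.

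For the sharp step, matching at $x=0$ gives $r=(A+ik)/(A-ik)$. Hence $\rho=A^2/V_0-1$, and the hypothesis $\rho<0$ becomes $V_0>A^2$. The loss coefficient is

$$
\gamma_{\rm step}(A)=\frac{2\sqrt{2V_0-A^2}}{V_0-A^2}. \tag{9}
$$

The plane-wave formula gives $1-R_p=4v/\sqrt{2V_0}+O(v^2)$, which is the value of Eq. (9) at $A=0$. The ratio of the two losses is

$$
\frac{\sqrt{1-A^2/2V_0}}{1-A^2/V_0}.
$$

It exceeds one and diverges as $V_0\to A^2$. So the plane-wave formula is not the slow-soliton limit, although only the tail touches the border. The tail oscillates at the negative energy $-A^2/2$ and probes the border at that energy. For $V_0=1.25$ and $A_0=1$, the initial loss is 3.9 times the plane-wave value, and Eq. (7) gives a speed increase that approaches 57% as $A_*\to0$.

For the tanh border, the hypergeometric solution [16] gives

$$
r=\frac{A+ik}{A-ik}\;\frac{\Gamma(1-wA)}{\Gamma(1+wA)}
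\left[\frac{\Gamma\big(1+\frac w2(A-ik)\big)}{\Gamma\big(1-\frac w2(A+ik)\big)}\right]^2 .
$$

By the product formula for $\Gamma$, we have $r=-|r|e^{-i\Theta}$ with

$$
\Theta=2\arctan\frac Ak+2\sum_{j\ge1}\left[\arctan\frac{wk}{2j-wA}-\arctan\frac{wk}{2j+wA}\right].
$$

When $\Theta<\pi/2$, the border has $\rho<0$ and $\gamma=(2/A)\tan\Theta$.

The border of Ref. [5] has $V_0=10$ and $w=0.1$. It satisfies the hypotheses for $A_0=1$, since $\nu=20$ and $\Theta<0.53$ for $A\le1$. The formula gives $\gamma(1)\approx1.15$, against the plane-wave value $\gamma(0)\approx1.04$. The corresponding total change of speed is about 3%. Corrections of this size are consistent with the approximate agreement reported there.

The sharp step is optimal. This is an analogue, at imaginary wave number, of a known bound for linear scattering [17].

**Proposition.** *For every such $U_0$ and $A$, the inequality $\rho(A)<0$ implies $V_0>A^2$ and $\gamma(A)\ge\gamma_{\rm step}(A)$.*

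*Proof.* Normalize $f\simeq e^{ikx}$ at $+\infty$. Then $f\simeq c\,(e^{-Ax}+re^{Ax})$ at $-\infty$, and the constant current equals $k=2A\sigma|c|^2$. The function $\omega=-2U_0-A^2$ increases to $k^2$, and $f_{xx}+\omega f=0$. Therefore

$$
D(x):=|f_x|^2+\omega\,(|f|^2-1)-k^2=\int_x^\infty(1-|f|^2)\,d\omega .
$$

Suppose $|f|^2$ has a minimum $m_0<1$. At that point the integral is at most $(1-m_0)(k^2-\omega)$. The current gives $|f_x|^2\ge k^2/m_0$, so $D\ge(1-m_0)(k^2/m_0-\omega)$ there. This is a contradiction.

Hence $|f|\ge1$ and $D\le0$. Letting $x\to-\infty$ gives $-4A^2\rho|c|^2\le2(V_0-A^2)$. Both claims now follow from $\gamma=k/(A^2|\rho||c|^2)$. ∎

For $h\gg\ln(1/v_0)$, the leading term of Eq. (8) is $2hv_0^{-2}\gamma(A_0)^{-2/3}\int a^{-1}\gamma^{-1/3}da$. The sharp step maximizes it among these borders.

***Separation of the soliton from the radiation.*** We now prove the theorem. Write $v=v_0$, $\langle f,g\rangle=\operatorname{Re}\int\bar fg$ and $\Omega(f,g)=\operatorname{Im}\int\bar fg$.

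Let $\kappa=A-iu$ be near $[A_*,A_0]$, let $\theta\in\mathbb C$, and let $q$ be small in $L^2$. By contraction, the equations

$$
\alpha=-(\partial+\kappa)^{-1}(q+\bar q\alpha^2),\qquad \beta=(\partial-\kappa)^{-1}(\bar q+q\beta^2)
$$

have unique small solutions in $H^1$. They are real analytic in $(q,\kappa)$ and odd in $q$. The vector

$$
y=e^{\theta-\kappa x/2+\int_x^\infty q\beta}\binom1\beta+e^{\kappa x/2+\int_{-\infty}^x\bar q\alpha}\binom\alpha1
$$

solves the Zakharov–Shabat system $y_{1x}=-\frac\kappa2y_1-qy_2$, $y_{2x}=\bar qy_1+\frac\kappa2y_2$. The Bäcklund map is $\psi=B(q,\kappa,\theta)=q+S$, where

$$
S=\frac{2Ay_1\bar y_2}{|y|^2}
=\frac{2A(\alpha+\mu)\overline{(1+\beta\mu)}}{|\alpha+\mu|^2+|1+\beta\mu|^2},\qquad
\mu=e^{\theta-\kappa x+\int_x^\infty q\beta-\int_{-\infty}^x\bar q\alpha}. \tag{10}
$$

The last denominator is comparable to $1+|\mu|^2$, so $B$ is a smooth map into $L^2$. At $q=0$ it is the soliton in (i), with $X=\operatorname{Re}\theta/A$ and $\varphi=\operatorname{Im}\theta$.

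The map is covariant under translations and phase rotations, which shift $\theta$. In particular, $\|B(q,\kappa,\theta)-B(0,\kappa,\theta)\|\le C\|q\|$ uniformly in $\theta$. It is also covariant under the reflection $(q(x),\kappa,\theta)\mapsto(q(-x),\bar\kappa,-\bar\theta)$.

It is a classical idea that Bäcklund transformations are canonical [18]. We need the following precise form.

**Lemma.** *For small $q$, the map $B$ is a local diffeomorphism, uniformly up to the above symmetries. For any two variations,*

$$
\Omega(\delta_1B,\delta_2B)=\Omega(\delta_1q,\delta_2q)+\operatorname{Im}(\delta_1\kappa\,\delta_2\theta-\delta_2\kappa\,\delta_1\theta). \tag{11}
$$

*Proof.* Put $g=(\psi+q)/2$ and $\mathbf e=y/|y|$. Direct differentiation gives

$$
\mathbf e_x=\begin{pmatrix}iu/2&-g\\ \bar g&-iu/2\end{pmatrix}\mathbf e,\qquad
\partial_x\ln|y|=-\tfrac A2\big(|e_1|^2-|e_2|^2\big). \tag{12}
$$

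The matrix is anti-Hermitian, so $\partial_x(\mathbf e^\dagger\delta\mathbf e)$ is the expectation of its variation in $\mathbf e$. Consequently

$$
\operatorname{Im}(S\,\delta\bar g)=\partial_x\big[A\operatorname{Im}(\mathbf e^\dagger\delta\mathbf e)+\delta u\,\ln|y|\big].
$$

The Wronskian of the two terms in $y$ is constant, which gives $\int q\beta=\int\bar q\alpha=:I$. Thus $y\simeq e^{I+\kappa|x|/2}(0,1)^T$ at $+\infty$ and $y\simeq e^{\theta+I+\kappa|x|/2}(1,0)^T$ at $-\infty$. Integration over symmetric intervals yields

$$
\operatorname{Im}\int S\,\delta\bar g=-A\,\delta(\operatorname{Im}\theta)-\operatorname{Re}\theta\,\delta u .
$$

The exterior derivative of this identity is Eq. (11). It follows that $DB$ is injective.

It remains to prove surjectivity at $q=0$. The ratio $m=y_1/y_2$ obeys two equivalent Riccati equations,

$$
m_x=-\kappa m-q-\bar qm^2=\bar\kappa m-\psi-\bar\psi m^2 .
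$$

Given $F\in L^2$, linearize the second one at $q=0$, with $\delta\psi=F$ and $\delta m=(1+|m|^2)z$. This gives

$$
z_x=[iu+A\tanh A(x-X)]z+\frac{m\,\delta\bar\kappa-F-m^2\bar F}{1+|m|^2}.
$$

An $H^1$ solution exists exactly when the source is orthogonal to $e^{iux}\operatorname{sech}A(x-X)$. This condition determines $\delta\kappa$.

Set $\delta q=F-\delta[2Am/(1+|m|^2)]$, which lies in $L^2$. Then $\delta m$ solves the linearization of the first Riccati equation. It therefore differs from the variation of $m(q,\kappa,\theta)$ at fixed $\theta$ by a multiple of $m$, and this multiple is $\delta\theta$. Thus $DB$ is invertible at $q=0$, and by continuity for small $q$. ∎

The Bäcklund theorem (see Ref. [13], Sec. 2) states in our normalization that $B$ solves Eq. (1) with $V=0$ whenever $q$ does, $\kappa$ is constant, and $\dot\theta=i\kappa^2/2$. Equation (12) shows that $S$ is one derivative smoother than $g$. Hence $q\in H^2$ exactly when $\psi\in H^2$, and the theorem extends to $H^2$ by density.

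We may therefore write the solution of Eq. (1) as $B(q,\kappa,\theta)$, as long as $q$ is small and $\kappa$ stays near $[A_*,A_0]$. Initially $\|q\|$, $\kappa-(A_0-iv_0)$ and $X-x_0$ are $O(v^3)$.

The potential adds the vector $DB^{-1}(-iV\psi)$ to the free velocities. By Eq. (11), this addition $(\dot q,\dot\kappa,\dot\theta)$ is characterized by

$$
\langle i\dot q,\delta q\rangle+\operatorname{Im}(\dot\kappa\,\delta\theta-\dot\theta\,\delta\kappa)=\langle V\psi,\delta B\rangle \tag{13}
$$

for all variations. The two borders contribute additively.

***Equations near the border.*** Consider a flight toward the right border and measure $x$ from that border, while $X$ is still measured from the center. Put $\zeta=\theta-\kappa h$ and $b=e^\zeta$, so that $|b|=e^{-A(h-X)}$. Replacing $\theta$ by $\zeta$ leaves Eq. (11) unchanged. Apart from the terms due to the left border, Eq. (13) gives

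$$
iq_t=-\tfrac12q_{xx}-|q|^2q+G,\qquad \dot\kappa=i\Lambda_\zeta,\qquad \dot b/b=\tfrac i2\kappa^2-i\Lambda_\kappa, \tag{14}
$$

where $G$, $\Lambda_\zeta$ and $\Lambda_\kappa$ are defined by

$$
\langle UB,\delta B\rangle=\langle G,\delta q\rangle+\operatorname{Re}(\Lambda_\zeta\delta\zeta+\Lambda_\kappa\delta\kappa).
$$

Let $\chi=\min(1,e^{\nu x/2})$, so that $|U|\le C\chi^2$. By Eq. (10), the derivatives of $S$ of order $j$ in $(q,\kappa,b)$ are bounded by $C(1+|x|)^je^{jA|x|}$ for $x<0$. They are square integrable for $x>0$. Since $\nu>12A$, the map $\chi B$ is $C^6$ with values in $L^2$, including at $b=0$. It is odd in $(q,b)$, and the linear part of $B$ is

$$
Tq+2Ab\,e^{-\kappa x},\qquad T=\frac{\partial-\bar\kappa}{\partial+\kappa}.
$$

The operator $T$ is unitary and commutes with $\partial$. Consequently $G$ is $C^5$ and odd, with linear part $T^*U(Tq+2Abe^{-\kappa x})$. The functions $\Lambda_\zeta,\Lambda_\kappa$ are $C^5$, even, and vanish to second order. In addition, $\Lambda_\zeta$ carries a factor $b$.

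We next construct the part of $q$ that is driven by the tail:

$$
Q=bP_0(\kappa)+b|b|^2P_1(\kappa),\qquad P_0=2AT^*(f_\kappa-e^{-\kappa x}). \tag{15}
$$

Insert $q=Q$ in the first equation of (14), with $\dot\kappa$ and $\dot b$ also evaluated at $q=Q$. The linear terms cancel by the definition of $f_\kappa$. By phase covariance, the cubic terms have the form

$$
b|b|^2\big[\Xi_\kappa-T^*(\mathcal H+\kappa^2/2-2iAu)TP_1\big],
$$

where $\Xi_\kappa\in L^2$ is smooth in $\kappa$ and independent of $P_1$. The operator is invertible for small $u$. We choose $P_1\in H^2$ to cancel these terms. The remaining residual is $O(|b|^5)$ in $L^2$.

Both $P_j$ belong to $\mathcal X=\{f:(1+e^{-A_*x/2})f\in L^2\}$. To see this, note that $(\partial\pm\kappa)^{-1}$, their adjoints and $T$ preserve $\mathcal X$. The resolvents of $\mathcal H$ used above also preserve it, by the resolvent identity and the decay of $U$. This gives $P_0\in\mathcal X$, together with its $\kappa$-derivatives. By Eq. (10), every other term of $\Xi_\kappa$ arises by applying these operators to products that contain a factor $U$ or a factor from $\mathcal X$. Exponentials $e^{-\kappa x}$ occur at most three times and are always accompanied by $U$. Hence $\Xi_\kappa$ and $P_1$ lie in $\mathcal X$.

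Write $q=Q+\eta$, and let $s=4A^2|b|^2$ be the intensity of the tail at the border. Put $L=2(\max\gamma/\min\gamma)^{1/3}$, with the extrema taken over $[A_*,A_0]$. Consider the flight that starts at $t_n$, with $v/L\le v_n\le Lv$. We work under the provisional bounds

$$
\|\eta\|\le\varepsilon,\quad u^2+|\rho|s\le4v_n^2,\quad \int_{t_n}^t|b|\,dt\le C_1,\quad t-t_n\le\frac{4h}{v_n},\quad X\ge-\frac h2-1. \tag{16}
$$

Here $v^3\le\varepsilon\le v^{5/2}$, and $C_1$ is a large fixed constant. Each bound will be improved, which justifies them by continuity. They imply $|b|,\|q\|\le Cv$. They also imply $\int|\dot A|\,dt\le Cv$, as Eq. (19) below shows.

The left border gives the mirror image of the terms in Eq. (14). Its tail parameter has modulus $e^{-A(h+X)}=O(v^8)$. Let $\chi_-$ be the mirror image of $\chi$. When that parameter is zero, $B=q+2A\bar\beta/(1+|\beta|^2)$ and $|\beta|\le2(A-\partial)^{-1}|q|$. Since $Q\in\mathcal X$, we obtain $\|\chi_-B\|=O(v^8)$ at $q=Q$. The left border therefore adds

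$$
\begin{aligned}
&TU_-T^*\eta+O\big((|b|+\varepsilon)^2\|\eta\|+v^6\big)&&\text{to }G,\\
&O(v^6)&&\text{to }\dot\kappa,\\
&O\big((|b|+\varepsilon)\|\eta\|+v^6\big)&&\text{to }\dot b/b ,
\end{aligned} \tag{17}
$$

where $U_-$ is its potential. The change between the two definitions of $\zeta$ costs a factor $h\le1/v$, which is included here.

We now evaluate Eq. (14) at $q=Q$, where $\chi B=2Ab\,\chi f_\kappa+O(|b|^3)$. Put $M=\int xUf_Ae^{-Ax}dx$. Using $\bar\kappa=\kappa+2iu$ and Eq. (4), we find

$$
\begin{aligned}
\dot A+i\dot u&=-is\int Uf_\kappa e^{-\bar\kappa x}dx+O(s^2)\\
&=s\big[iAr+u(Ar)'-2uM\big]+O(v^2s).
\end{aligned}
$$

Next, $d\ln|b|/dt=Au+\operatorname{Im}\Lambda_\kappa$, and $\operatorname{Im}\Lambda_\kappa=\langle UB,\partial_uB\rangle$. We evaluate this to leading order at $u=0$. With $J=(-\frac12\partial^2+\frac12A^2)^{-1}$, we have $\partial_uT=iAJT$ and $Tq=-JUB$. Hence

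$$
\partial_uB=-iAJ^2UB+2iAxb\,e^{-Ax}.
$$

The first term contributes $\operatorname{Re}(-iA\|JUB\|^2)=0$. The second gives

$$
\operatorname{Im}\Lambda_\kappa=s\operatorname{Im}M+O(vs). \tag{18}
$$

Restoring $\eta$ and the terms (17), and writing $E=|b|\varepsilon+v^6$, we arrive at

$$
\begin{aligned}
\dot A&=-A\sigma s+O(vs+E),\\
\dot u&=(A\rho+a_1u)s+O(v^2s+E),\\
\dot s&=s\,[\,2Au+a_2s+O(v^3)\,],
\end{aligned} \tag{19}
$$

with $a_1=(A\sigma)'-2\operatorname{Im}M$ and $a_2=2\operatorname{Im}M-2\sigma$.

***Motion during one flight.*** Put $p=\sqrt{|\rho|s}$ and $K=u^2+p^2$. Equations (19) give

$$
\dot K=s\,(2a_1u^2+a_3p^2)+O(v^3s+vE),\qquad a_3=a_2-A\sigma\rho'/\rho. \tag{20}
$$

The integral $M$ cancels from the combination that will be needed:

$$
a_1+a_3=A\sigma\left(\frac{\sigma'}\sigma-\frac1A-\frac{\rho'}\rho\right)=A\sigma\,\frac{\gamma'}\gamma. \tag{21}
$$

By (16), $\int s\,dt=O(v)$ and $\int E\,dt=O(\varepsilon)$. Therefore $A=A_n+O(v)$ and $K=v_n^2+O(v^3)$ throughout the flight. This improves the second bound in (16).

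Write $u=\sqrt K\cos\xi$ and $p=\sqrt K\sin\xi$, with $0<\xi<\pi$. Then $K\dot\xi=u\dot p-p\dot u=p\,[AK+O(v^3)]$, so

$$
\dot\xi=Ap\,[1+O(v)]=A_nv_n\sin\xi\,[1+O(v)]. \tag{22}
$$

The angle increases from $O(v^7)$ toward $\pi$. In particular $\int p\,dt\le\pi A_n^{-1}[1+O(v)]$, which improves the third bound.

From $X=h+A^{-1}\ln|b|$ we get $\dot X=u+O(v^2\ln(1/v))$. So $X$ increases while $u>v_n/2$ and decreases while $u<-v_n/2$. In between, $p$ is comparable to $v$, and $h-X=A^{-1}\ln(1/v)+O(1)$. The soliton thus turns and returns to $X=0$, where $\xi=\pi-O(v^7)$. This improves the last bound.

At $X=0$ one has $p=2A\sqrt{|\rho|}\,e^{-Ah}$. Put $\ell_n=h-A_n^{-1}\ln(A_n\sqrt{|\rho(A_n)|}/v_n)$. For $n\ge1$, the quantity $\ln\tan(\xi/2)$ runs from $-A_n\ell_n$ to $A_n\ell_n$, up to relative errors $O(v)$. By Eq. (22) it grows at the rate $A_nv_n[1+O(v)]$. Hence

$$
t_{n+1}-t_n=\frac{2\ell_n}{v_n}\,[1+O(v)]. \tag{23}
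$$

The initial flight has the additional term $-x_0/v_0$. This improves the fourth bound.

Equation (22) also gives

$$
s\,dt=\frac{v_n}{A_n|\rho(A_n)|}\sin\xi\,d\xi\;[1+O(v)].
$$

The integrals of $\sin\xi$, $\cos^2\xi\sin\xi$ and $\sin^3\xi$ over $(0,\pi)$ are $2$, $2/3$ and $4/3$. Integrating Eqs. (19) and (20) and using Eq. (21), we obtain

$$
\begin{aligned}
A_{n+1}-A_n&=-A_n\gamma(A_n)v_n+O(v^2),\\
v_{n+1}^2-v_n^2&=\tfrac23A_n\gamma'(A_n)v_n^3+O(v^4+v\varepsilon).
\end{aligned} \tag{24}
$$

Flights toward the left border obey the same relations by reflection symmetry.

***Accumulation of radiation over many flights.*** It remains to improve the bound on $\eta$. Subtract the equation for $Q$ from the equation for $q$, multiply by $\bar\eta$, integrate, and take the imaginary part. The terms are estimated as follows.

- The linear operator $-\frac12\partial^2+T^*UT+TU_-T^*$ contributes a nonpositive amount, because $\operatorname{Im}U\le0$. Neither the soliton nor its velocity $\dot X$ produces a growth term in these coordinates.
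- The remaining part of $G(Q+\eta)-G(Q)$ has norm at most $C(|b|+\varepsilon)^2\|\eta\|$.
- The presence of $\eta$ changes $\dot\kappa$ and $\dot b/b$ by $O((|b|+\varepsilon)\|\eta\|+v^6)$. These changes multiply derivatives of $Q$ of size $O(|b|)$.
- The cubic term contributes $-\operatorname{Im}\int\bar\eta\,(|q|^2-|Q|^2)Q$. Its modulus is at most $C|b|(|b|+\|q\|_\infty)\|\eta\|^2$.

Together with the residual of Eq. (15) and the terms (17), these estimates give

$$
\frac d{dt}\|\eta\|\le C\big(|b|^2+\varepsilon^2+|b|\,\|q\|_\infty\big)\|\eta\|+C\big(|b|^5+v^6\big). \tag{25}
$$

To control $\|q\|_\infty$, we use the Strichartz estimate [15]. It bounds the $L^4_tL^\infty_x$ norm of a solution of the free Schrödinger equation by the $L^2$ norm of its data plus the $L^1_tL^2_x$ norm of its source. On a time interval of length at most one, the norm $Z=\|q\|_{L^4_tL^\infty_x}$ therefore satisfies $Z\le Cv(1+Z^2)$. By continuity, $Z\le Cv$. Since $|b|$ changes by a bounded factor on such an interval, $\int|b|\,\|q\|_\infty dt=O(v)$ over a flight.

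Over a flight, the coefficient of $\|\eta\|$ in Eq. (25) thus has integral $O(v)$, and the source has integral $O(v^4)$. Switching $Q$ to the other border at $X=0$ changes $\eta$ by $O(v^8)$. Gronwall's inequality gives

$$
\sup_{t_n\le t\le t_{n+1}}\|\eta(t)\|\le(1+Cv)\|\eta(t_n)\|+Cv^4. \tag{26}
$$

Take first $\varepsilon=v^{5/2}$. By Eq. (24), each flight lowers $A$ by at least a fixed multiple of $v$. So $A_*$ is reached after $O(1/v)$ flights. Since $\|\eta(0)\|=O(v^3)$, iteration of Eq. (26) gives $\|\eta\|\le Cv^3$. This improves the first bound in (16).

The leading terms of Eq. (24) cancel in $\ln[v_n^3\gamma(A_n)]$. This quantity changes by $O(v^2+\varepsilon/v)$ per flight, and hence by $O(v^{1/2})$ in total. Thus $v_n$ stays strictly between $v/L$ and $Lv$. All provisional bounds are now justified.

We may consequently take $\varepsilon=Cv^3$. The total change of $\ln[v_n^3\gamma(A_n)]$ is then $O(v)$, which is Eq. (7). Part (i) follows from $|b|,\|q\|\le Cv$. At the times $t_n$ we have $\|q\|=O(v^3)$, so $N_n=2A_n+O(v^3)$, and Eq. (24) gives Eq. (6).

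Finally, Eqs. (7), (23) and (24) express $t_n$ as a Riemann sum for the integral in Eq. (8), with step of order $v$ and relative errors $O(v)$. The initial flight and the unfinished last flight contribute $O(h/v)$. This proves (iv) and completes the proof of the theorem. ∎

***Conclusions.*** We have proved that a slow soliton remains on a pedestal through a number of reflections of order $1/v_0$, and we have determined its amplitude, speed and trapping time. The border enters through the reflection amplitude $r(A)$ at the energy of the soliton's tail. The plane-wave loss and the constant speed reported in Ref. [5] are recovered for deep, sharp pedestals. Otherwise they are replaced by the coefficient (5) and the invariant $v^3\gamma(A)$. Both corrections become large when the depth approaches $A^2$, so shallow pedestals are the natural setting for testing them.

The theorem is asymptotic in $v_0$, and its constants have not been evaluated. They depend on the absorber, so the closed formulas describe the limit in which absorption is reduced after $v_0\to0$. The equation with no absorption at all and the two-soliton configuration of Ref. [5] are not covered.
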